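\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}_Y}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Quasi-polynomial representations with arbitrary coefficients]{Quasi-polynomial representations of Hecke algebras with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for truncated Demazure-Lusztig operators on vector-valued quasi-polynomials to represent the Bernstein-Lusztig algebra of a Kac-Moody root datum. For double affine Hecke algebras, in all types and over any commutative ring, the resulting representations are exactly the direct sums of modules induced from arbitrary modules over $Y$-parabolic subalgebras. This extends the theorems of Sahi, Stokman and Venkateswaran and of Stokman, which concern induction from characters of trivial type.

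When $q$ is not a root of unity, we show that every module in category $\OO$ has a resolution by quasi-polynomial representations of finite rank, with an optimal bound on its length. We also determine the blocks in which every module is itself quasi-polynomial.
\end{abstract}
\maketitle

\section{Introduction}

The theory of Macdonald polynomials rests on Cherednik's polynomial representation of the double affine Hecke algebra $\HH$, in which the generators $T_j$ act by Demazure-Lusztig operators \cite{Ch,Ma}. Sahi, Stokman and Venkateswaran \cite{SSV} found that these operators, suitably truncated, also act on \emph{quasi-polynomials}, whose exponents run over an affine Weyl group orbit in a real vector space. Their main theorem \cite[Thms.~1.1, 1.2]{SSV} says that this gives a representation of $\HH$, and that the representation is induced from a $Y$-parabolic subalgebra $\HH_J^Y$. Stokman \cite{St} extended the theorem to the five-parameter algebra of type $C^\vee C_r$.

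In both papers the inducing module is a character of trivial type, the ground field has characteristic zero, and the affine root system belongs to the self-dual family. We remove these restrictions and prove a converse. We then ask whether every module in category $\OO$ is quasi-polynomial. This is true for generic parameters and false in general, and we find exactly when it holds. The next three subsections state the results.

\subsection{Truncated Demazure-Lusztig operators}
Let $R$ be a commutative ring. Consider a Kac-Moody root datum, with simple coroots $\alpha_j^\vee$ in a lattice $\Lambda$ and simple roots $\alpha_j$ in the dual of a real vector space $E$. Its Bernstein-Lusztig algebra $\mathcal{H}$ has generators $x^\lambda$ ($\lambda\in\Lambda$) and $T_j$, and parameters $k_j,u_j\in R^\times$ (see Subsection \ref{BL}). Put $e_j(n):=k_j-k_j^{-1}$ for even $n$ and $e_j(n):=u_j-u_j^{-1}$ for odd $n$, and set
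\begin{equation}\label{dj}
d_j(N):=\sum_{N<n\leq 0}e_j(n)x^{-n\alpha_j^\vee}-\sum_{0<n\leq N}e_j(n)x^{-n\alpha_j^\vee}\qquad(N\in\Z).
\end{equation}
If $u_j=k_j$, this equals $(k_j-k_j^{-1})(1-x^{-N\alpha_j^\vee})/(1-x^{\alpha_j^\vee})$.

A \emph{space of quasi-polynomials} is an $R[\Lambda]$-module $\V=\bigoplus_{y\in E}\V_y$ with $x^\lambda\V_y=\V_{y+\lambda}$. One should think of $\V_y$ as $x^y$ times a space of coefficients. Define operators $\nabla_j,\Gamma_j$ on $\V$ by letting them act on $\V_y$ as
\[
\nabla_j:=d_j(\lfloor\alpha_j(y)\rfloor),\qquad
\Gamma_j:=\begin{cases}e_j(\alpha_j(y))\,x^{-\alpha_j(y)\alpha_j^\vee}&\text{if }\alpha_j(y)\in\Z,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{T1}
Let $\Theta_j$ be $R$-linear operators on $\V$ with $\Theta_j\V_y\subseteq\V_{s_jy}$. The operators
\[
T_j=\Theta_j+\nabla_j
\]
extend the action of $R[\Lambda]$ to an action of $\mathcal{H}$ if and only if the following conditions hold:
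\begin{enumerate}
\item[(a)] $\Theta_jx^\lambda=x^{s_j\lambda}\Theta_j$ for all $j$ and $\lambda$;
\item[(b)] $\Theta_j(\Theta_j-\Gamma_j)=1$ for all $j$;
\item[(c)] the $\Theta_j$ satisfy the braid relations.
\end{enumerate}
\end{theorem}

We call an $\mathcal{H}$-module \emph{quasi-polynomial} if it is of this form for some grading, and we call the $\Theta_j$ its \emph{leading terms}. Conditions (b) and (c) are relations of the kind defining monodromic Hecke algebras \cite{LY}. Patnaik and Pusk\'as \cite{PP} treated scalar metaplectic operators for Kac-Moody root data by passing to rank two. We also pass to rank two, but there we give a direct argument which does not use \cite{SSV}.

\subsection{The quasi-polynomial realisation of induced modules}
Let $\HH$ be the double affine Hecke algebra attached to a finite root system of rank $r$, of either of the two kinds described in Subsection \ref{DAHA}. It is a quotient of the Bernstein-Lusztig algebra of an affine root datum. The affine Weyl group $W=W_0\ltimes Q^\vee$ acts on $E$, with fundamental alcove $C_+$ and faces $C^J$ ($J\subsetneq[0,r]$). Write $\Ind_JV:=\HH\otimes_{\HH_J^Y}V$. The elements $Y_{j,v}$ below are the explicit $Y$-monomials \eqref{Yjv}, and they equal $1$ for $j\neq0$.

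\begin{theorem}\label{T2}
Let $J\subsetneq[0,r]$ and $c\in C^J$.
\begin{enumerate}
\item Let $V$ be any $\HH_J^Y$-module. For $y=\mu+vc$ with $\mu\in Q^\vee$ and $v\in W_0$, the subspace $\V_y:=x^\mu T_v\otimes V$ is a copy of $V$ which depends only on $y$. We have
\[
\Ind_JV=\bigoplus_{y\in Wc}\V_y,
\]
and this is a quasi-polynomial representation. Its leading terms are
\begin{equation}\label{explicit}
\Theta_j(x^\mu T_v\otimes m)=x^{s_j\mu}T_{s_jv}\otimes Y_{j,v}m\qquad(m\in V).
\end{equation}
Here, if $\alpha_j(y)\in\Z$, we choose $(\mu,v)$ such that $\alpha_j>\alpha_j(y)$ on the alcove $\mu+vC_+$.
\item Let $\V$ be a quasi-polynomial representation of $\HH$ with exponents in $Wc$. Then $\V_c$ is $\HH_J^Y$-stable, and the action map $\Ind_J\V_c\to\V$ is a graded isomorphism.
\end{enumerate}
\end{theorem}

Thus $\Ind_J$ is an equivalence from all $\HH_J^Y$-modules to the quasi-polynomial representations with exponents in $Wc$ and their graded morphisms. Every quasi-polynomial representation splits according to the $W$-orbits of its exponents. So an $\HH$-module is quasi-polynomial if and only if it is a direct sum of $Y$-parabolically induced modules.

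The representations of \cite{SSV,St} are the cases in which $V$ is a character of trivial type. Theorem \ref{T2} gives more even when $V$ has rank one. For instance, for type $A_3$ and $J=\{1,3\}$ it covers the characters with $T_1\mapsto k$ and $T_3\mapsto-k^{-1}$.

\subsection{Quasi-polynomial representations and category $\OO$}
Now let $R=\mathbf{F}$ be an algebraically closed field, and suppose that $q$ is not a root of unity. Category $\OO$ consists of the finitely generated $\HH$-modules on which the commutative subalgebra $\PP_Y$ acts locally finitely. It is the direct sum of the subcategories $\OO(t)$ of modules with weights in an orbit $Wt$, which we call blocks.

To $t$ we attach a finite set of \emph{singular hyperplanes} in $E$. They record the zeros and poles at $t$ of the squared intertwiners \eqref{na}. If all Hecke parameters equal $k$ and $k^2\neq1$, they are the zero sets of the affine roots $a$ with $Y_a(t)\in\{1,k^{\pm2}\}$.

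\begin{theorem}\label{T3}\hfill
\begin{enumerate}
\item Every $M\in\OO$ has a resolution $0\to\mathcal{C}_r\to\cdots\to\mathcal{C}_0\to M\to0$ by quasi-polynomial representations which are free of finite rank over $\PP=\mathbf{F}[Q^\vee]$. In every type there are parameters for which the length $r$ cannot be lowered.
\item Every module in $\OO(t)$ is quasi-polynomial if and only if the singular hyperplanes of $t$ have a common point. In that case, for suitable $J$ and $t'\in Wt$, the functor $\Ind_J$ is an equivalence from the finite dimensional $\HH_J^Y$-modules with weights in $W_Jt'$ to $\OO(t)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C4}\hfill
\begin{enumerate}
\item Suppose that no $q^n$ with $n\neq0$ lies in the group generated by the $k_j$ and $u_j$. Then every module in $\OO$ is quasi-polynomial.
\item Suppose that the root system is simply laced with Coxeter number $h$, and that all Hecke parameters equal $k$. Then every module in $\OO$ is quasi-polynomial if and only if $k^{2d}\neq q^n$ for all integers $1\leq d\leq h$ and $n\neq0$.
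\end{enumerate}
\end{corollary}

The resolution is cut out of the Coxeter complex resolution that Opdam and Solleveld \cite{OS} use for affine Hecke algebras. The idea of passing to a finite convex subcomplex appears, for $p$-adic groups, in Meyer and Solleveld \cite{MS}. The description of weights by alcoves and singular hyperplanes is standard, see \cite{Ch,VV}. The sufficiency in Theorem \ref{T3}(2) is a reduction theorem in the style of \cite{Lu,VV}, and the main work lies in the necessity.

\subsection{Structure of the paper}
Section \ref{S2} lists the known facts that we use. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}. Section \ref{S5} contains the proofs of Theorem \ref{T3} and Corollary \ref{C4}.

\subsection{Conventions}
We write $[0,r]=\{0,\ldots,r\}$. The sign of a root $\alpha$ of a finite root system is $\chi(\alpha)\in\{\pm1\}$, and $Da$ is the linear part of an affine function or map $a$. An empty family of hyperplanes is considered to have a common point.

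\section{Preliminaries on Hecke algebras}\label{S2}

\subsection{Bernstein-Lusztig algebras}\label{BL}
A \emph{root datum} consists of a lattice $\Lambda$, a homomorphism from $\Lambda$ to a real vector space $E$, and finite families $\alpha_j^\vee\in\Lambda$ and $\alpha_j\in E^*$. We suppress the homomorphism from the notation. We require that $\alpha_j(\Lambda)\subseteq\Z$ and that $(\alpha_i(\alpha_j^\vee))$ is a generalised Cartan matrix. The reflection $s_j:y\mapsto y-\alpha_j(y)\alpha_j^\vee$ acts on $E$ and on $\Lambda$. For $i\neq j$ put $m_{ij}=2,3,4,6,\infty$ according as $\alpha_i(\alpha_j^\vee)\alpha_j(\alpha_i^\vee)$ is $0,1,2,3$ or at least $4$.

The parameters satisfy $k_i=k_j$ if $m_{ij}=3$, and $u_j=k_j$ unless $\alpha_j(\Lambda)\subseteq2\Z$. In particular
\begin{equation}\label{period}
e_j(n+\alpha_j(\lambda))=e_j(n)\qquad(\lambda\in\Lambda).
\end{equation}
The algebra $\mathcal{H}$ is generated by $R[\Lambda]$ and the $T_j$. Its relations are the braid relations $T_iT_j\cdots=T_jT_i\cdots$ (with $m_{ij}<\infty$ factors) and
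\begin{align}
T_j^2&=e_j(0)T_j+1,\label{quad}\\
T_jx^\lambda-x^{s_j\lambda}T_j&=d_j(\alpha_j(\lambda))x^\lambda.\label{cross}
\end{align}
For a Cartan matrix of finite type, $\mathcal{H}$ is an affine Hecke algebra. The elements $x^\lambda T_w$, with $w$ in the Weyl group, then form a basis \cite[\S3]{Lu}. We call this the PBW theorem. Like the facts in Subsection \ref{DAHA}, it holds over $\Z$ with indeterminate invertible parameters, and hence over any $R$.

\subsection{The affine Weyl group}
Let $\Phi_0$ be a reduced irreducible root system spanning $E^*$, where $E$ is now Euclidean. It has simple roots $\alpha_1,\ldots,\alpha_r$, highest root $\varphi$, Weyl group $W_0$ and coroot lattice $Q^\vee\subset E$. The affine roots are the functions $a=\alpha+\ell$ with $\alpha\in\Phi_0$ and $\ell\in\Z$. Their reflections $\sigma_a$ generate $W=W_0\ltimes Q^\vee$, and $\tau(\mu)$ is the translation by $\mu$.

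The simple affine roots are $a_0=1-\varphi$ and $a_i=\alpha_i$ ($i\geq1$), and we put $\sigma_j=\sigma_{a_j}$. The alcove $C_+$ is given by $0<\alpha<1$ for all positive $\alpha\in\Phi_0$. Its face $C^J$ consists of the points of $\overline{C}_+$ where $a_j$ vanishes exactly for $j\in J$. Such a point has stabiliser $W_J=\langle\sigma_j\mid j\in J\rangle$. We write $W^J$ for the set of shortest representatives of $W/W_J$.

\subsection{The double affine Hecke algebra}\label{DAHA}
Let $\vartheta$ be either the highest root or the highest short root of $\Phi_0$. Take $\Lambda=Q^\vee\oplus\Z K$, with $K$ mapping to $0\in E$, and add the index $0$ with
\[
\alpha_0=-\vartheta\in E^*,\qquad\alpha_0^\vee=K-\vartheta^\vee.
\]
For $q\in R^\times$ set $\HH:=\mathcal{H}/(x^K-q)$ and $\PP:=R[Q^\vee]\subset\HH$. The choice $\vartheta=\varphi$ gives the algebras of \cite{SSV,St}, with $q$ replaced by a power. This includes type $C^\vee C_r$. The other choice gives the family which is not self-dual. On $E$ the reflection $s_0$ acts as $s_\vartheta\in W_0$, and it is read that way in $T_{s_0v}$.

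We use three standard facts: the PBW theorem, the comparison of the Bernstein and Coxeter presentations, and the duality theorem. See \cite[\S\S3.3, 3.5, 4.7]{Ma} and \cite{Ch,Ha,IS}.

\smallskip\noindent\textbf{(H1)} The elements
\begin{equation}\label{Yjv}
Y_{j,v}:=T_{s_jv}^{-1}\,T_j^{\chi(v^{-1}\alpha_j)}\,T_v\qquad(j\in[0,r],\ v\in W_0)
\end{equation}
equal $1$ for $j\neq0$. For $j=0$ they generate Bernstein's free abelian subgroup $L\subset\HH^\times$ of rank $r$, see \cite[(3.3.6)]{Ma}. The elements $x^\mu T_vY$ ($\mu\in Q^\vee$, $v\in W_0$, $Y\in L$) form a basis of $\HH$. We put $\PP_Y:=R[L]$.

\smallskip\noindent\textbf{(H2)} The subalgebra generated by $\PP$ and $T_1,\ldots,T_r$ is an Iwahori-Hecke algebra of $W$. Its Coxeter generators are $S_0=T_{s_\varphi}^{-1}x^{-\varphi^\vee}$ and $S_i=T_i$ ($i\geq1$), and its standard basis is $\{S_w\}_{w\in W}$. The elements $X_{\tau(\mu)v}:=x^\mu T_v$ form a second basis, and
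\begin{equation}\label{walk}
X_wS_j^{\chi(D(wa_j))}=X_{w\sigma_j}.
\end{equation}
This is the mirror image of \eqref{Yjv}, and it is the relation underlying alcove walks \cite{Ra}.

\smallskip\noindent\textbf{(H3)} The group $W$ acts on $\PP_Y$ by automorphisms. Translations act by $\tau(\mu)Y=q^{\langle\mu,Y\rangle}Y$, for a nondegenerate pairing $Q^\vee\times L\to\Z$. Each affine root $a$ has a monomial $Y_a\in q^{\Z}L$ and two parameters $k_a,u_a$ taken from the $k_j,u_j$. They satisfy $wY_a=Y_{wa}$ and $Y_{-a}=Y_a^{-1}$, the parameters are $W$-invariant, and $Y_{a+1}/Y_a$ is a positive power of $q$ depending only on $Da$. For $Y\in L$ we have $\sigma_aY=YY_a^n$ for an integer $n$, which is even if $k_a\neq u_a$. With
\[
b_a:=\frac{(k_a-k_a^{-1})+(u_a-u_a^{-1})Y_a}{1-Y_a^2}
\]
we have, for $f\in\PP_Y$,
\begin{equation}\label{dual}
S_j^2=(k_{a_j}-k_{a_j}^{-1})S_j+1,\qquad S_jf-\sigma_j(f)S_j=b_{a_j}(f-\sigma_jf).
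\end{equation}

\smallskip
The \emph{$Y$-parabolic subalgebra} $\HH_J^Y$ is generated by $\PP_Y$ and the $S_j$ with $j\in J$. By (H1)--(H3) it has basis $\{S_uY\}_{u\in W_J,Y\in L}$.

\section{Truncated Demazure-Lusztig operators}\label{S3}
In this section we prove Theorem \ref{T1}. The root datum is arbitrary and $T_j=\Theta_j+\nabla_j$.

\subsection{The cross relations and the quadratic relations}
By \eqref{dj}, on $\V_y$ we have
\begin{equation}\label{table}
T_j=\begin{cases}
\Theta_j&\text{if }0\leq\alpha_j(y)<1,\\
\Theta_j-\Gamma_j&\text{if }0<\alpha_j(y)\leq1,\\
\Theta_j+e_j(0)&\text{if }-1\leq\alpha_j(y)<0.
\end{cases}
\end{equation}

\begin{lemma}\label{Lcross}
The operators $\nabla_j$ satisfy the cross relation \eqref{cross}. Hence $T_j$ satisfies \eqref{cross} if and only if \textup{(a)} holds. If \textup{(a)} holds, then \eqref{quad} is equivalent to \textup{(b)}.
\end{lemma}
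\begin{proof}
For $n=\alpha_j(\lambda)$, formulas \eqref{dj} and \eqref{period} give $d_j(N+n)=d_j(n)+x^{-n\alpha_j^\vee}d_j(N)$. Taking $N=\lfloor\alpha_j(y)\rfloor$ proves the first two assertions.

Assume (a) and put $Z_j=T_j^2-e_j(0)T_j-1$. Moving $x^\lambda$ to the left with \eqref{cross} gives
\[
Z_jx^\lambda=x^\lambda Z_j+f_1T_j+f_0
\]
with universal $f_0,f_1\in R[\Lambda]$. The same computation holds in the affine Hecke algebra of rank one, where $Z_j=0$. So $f_0=f_1=0$ by the PBW theorem, and $Z_j$ commutes with $R[\Lambda]$.

By \eqref{period} we have $\Gamma_jx^\lambda=x^{s_j\lambda}\Gamma_j$. So $\Theta_j(\Theta_j-\Gamma_j)-1$ also commutes with $R[\Lambda]$. To show that it equals $Z_j$, it therefore suffices to consider $\V_y$ with $-1<\alpha_j(y)\leq1$. We use \eqref{table}.

If $\alpha_j(y)=0$, then $T_j=\Theta_j$ and $\Gamma_j=e_j(0)$ on $\V_y$. If $0<\alpha_j(y)\leq1$, then $(T_j-e_j(0))T_j=\Theta_j(\Theta_j-\Gamma_j)$ on $\V_y$. If $-1<\alpha_j(y)<0$, then $T_j(T_j-e_j(0))=\Theta_j^2$ and $\Gamma_j=0$ on $\V_y$. The two operators agree in each case.
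\end{proof}

For the rest of this subsection and the next, assume (a) and (b). Condition (a) implies that $\Theta_j$ commutes with $\Gamma_j$. So $\Theta_j$ is invertible, with $\Theta_j^{-1}=\Theta_j-\Gamma_j$, and it maps $\V_y$ onto $\V_{s_jy}$.

\begin{lemma}\label{Lmono}\hfill
\begin{enumerate}
\item If $0\leq\alpha_j(y)\leq1$, then $T_j$ maps $\V_y$ bijectively onto $\V_{s_jy}$. It acts there as $\Theta_j$ if $\alpha_j(y)<1$, and as $\Theta_j^{-1}$ if $\alpha_j(y)>0$.
\item Suppose that a subset of the simple roots generates a finite root system, and that $0\leq\beta(c)\leq1$ for all its positive roots $\beta$. Let $v=s_{j_\ell}\cdots s_{j_1}$ be a reduced word in its Weyl group. Then $T_{j_\ell}\cdots T_{j_1}$ maps $\V_c$ bijectively onto $\V_{vc}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is \eqref{table}. In (2), the letter $T_{j_n}$ is applied to a space $\V_y$ with $\alpha_{j_n}(y)=\beta_n(c)$, where
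\begin{equation}\label{beta}
\beta_n:=s_{j_1}\cdots s_{j_{n-1}}\alpha_{j_n}
\end{equation}
is a positive root. So (1) applies at every step.
\end{proof}

\subsection{The braid relations}
Fix $i\neq j$ with $m=m_{ij}<\infty$. Let $\Phi_{ij}\subset E^*$ be the root system generated by $\alpha_i,\alpha_j$, with Weyl group $W_{ij}$ and longest element $w_{ij}$. Let $U=\cdots T_jT_i$ and $U'=\cdots T_iT_j$ be the two alternating products of $m$ factors, and put $Z=U-U'$.

\begin{lemma}\label{Lker}
The kernel of $Z$ is stable under $R[\Lambda]$, $T_i$ and $T_j$.
\end{lemma}
\begin{proof}
Using \eqref{quad} and \eqref{cross} we get $Zx^\lambda=x^{w_{ij}\lambda}Z+\sum_{w\neq w_{ij}}f_wT_w$ with universal $f_w\in R[\Lambda]$. Here $T_w$ is unambiguous, since each $w\neq w_{ij}$ has only one reduced word. As before, the PBW theorem forces $f_w=0$.

Let $T_{i'}$ be the first factor of $U'$. Then $i'=i$ for even $m$ and $i'=j$ for odd $m$, so $e_{i'}(0)=e_i(0)$. Let $U''$ be the alternating product of $m-1$ factors ending in $T_j$. Then
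\[
UT_i=e_i(0)U+U'',\qquad T_{i'}U'=e_i(0)U'+U'',\qquad U'T_i=T_{i'}U.
\]
Hence $ZT_i=(e_i(0)-T_{i'})Z$. The argument for $T_j$ is symmetric.
\end{proof}

\begin{proposition}\label{Pbraid}
We have $Z=0$ if and only if $\Theta_i$ and $\Theta_j$ satisfy the braid relation.
\end{proposition}
\begin{proof}
Suppose that $\Theta_i,\Theta_j$ satisfy the braid relation. Every $y\in E$ has the form $\mu+vc$, with $\mu\in\Z\alpha_i^\vee+\Z\alpha_j^\vee$, $v\in W_{ij}$ and $0\leq\beta(c)\leq1$ for all $\beta\in\Phi_{ij}^+$. By Lemmas \ref{Lmono} and \ref{Lker} it suffices to prove that $Z\V_c=0$ for such $c$.

Choose $c'$ with $0<\beta(c')<1$ and $\beta(c')\neq\beta(c)$ for all $\beta\in\Phi_{ij}^+$, and put $\xi=c'-c$. Then $\beta(\xi)>0$ implies $\beta(c)<1$, and $\beta(\xi)<0$ implies $\beta(c)>0$. Apply either word to $\V_c$. By Lemma \ref{Lmono}(1), the letter with root $\beta_n$ as in \eqref{beta} acts as $\Theta_{j_n}$ if $\beta_n(\xi)>0$, and as $\Theta_{j_n}^{-1}$ if $\beta_n(\xi)<0$.

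The two words list $\Phi_{ij}^+$ in the two opposite angular orders, and the sign of $\beta(\xi)$ changes at most once along such a list. Interchanging the words if necessary, we find on $\V_c$ that
\[
U=(\Theta_{j_m}^{-1}\cdots\Theta_{j_{n+1}}^{-1})(\Theta_{j_n}\cdots\Theta_{j_1}),\qquad
U'=(\Theta_{l_m}\cdots\Theta_{l_{m-n+1}})(\Theta_{l_{m-n}}^{-1}\cdots\Theta_{l_1}^{-1})
\]
for some $0\leq n\leq m$. Here $(j_1,\ldots,j_m)$ and $(l_1,\ldots,l_m)$ are the two alternating sequences. Equality of the two right hand sides is equivalent to
\[
(\Theta_{j_n}\cdots\Theta_{j_1})(\Theta_{l_1}\cdots\Theta_{l_{m-n}})
=(\Theta_{j_{n+1}}\cdots\Theta_{j_m})(\Theta_{l_m}\cdots\Theta_{l_{m-n+1}}).
\]
These are the two alternating words of length $m$, so they are equal.

Conversely, suppose that $Z=0$. By (a) it suffices to check the braid relation on $\V_y$ when $\beta(y)<0$ for all $\beta\in\Phi_{ij}^+$. Take a $W_{ij}$-invariant Euclidean norm on $E/(\ker\alpha_i\cap\ker\alpha_j)$.

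By \eqref{dj}, the operator $T_l$ ($l=i,j$) sends $\V_z$ into components whose exponents lie on the segment $[z,s_lz]$. Its interior points have smaller norm than $z$. So a contribution to the $\V_{w_{ij}y}$-component of $U\V_y$ or $U'\V_y$ must fix or reflect the exponent at every step. As $y$ has trivial stabiliser in $W_{ij}$, all $m$ steps must be reflections. Each step then starts at some $z$ with $\alpha_l(z)<0$, where $\nabla_l$ has no component in $\V_{s_lz}$. The $\V_{w_{ij}y}$-components are therefore given by the two braid words in $\Theta_i,\Theta_j$, and these must agree.
\end{proof}

Lemma \ref{Lcross} and Proposition \ref{Pbraid} prove Theorem \ref{T1}.

\begin{example}
Let $\V=R[E]$ and $\Theta_jx^y=\kappa_j(\alpha_j(y))x^{s_jy}$. Here $\kappa_j$ equals $k_j$ on even integers, $u_j$ on odd integers, and $1$ elsewhere. Conditions (a) and (b) are immediate. Condition (c) holds because both words contribute the same factor for each root in $\Phi_{ij}^+$. So $R[E]$ is an $\mathcal{H}$-module for every Kac-Moody root datum.

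For the operators of \cite[Thm.~1.1]{SSV}, the leading terms are those of a $W$-action, multiplied by the same factors. Conditions (a) and (c) follow in the same way, and (b) follows from \cite[Lem.~4.3]{SSV}.
\end{example}

\section{$Y$-parabolically induced modules}\label{S4}
In this section we prove Theorem \ref{T2}. Fix $c\in C^J$.

\subsection{A basis of $\HH$ over $\HH_J^Y$}
Let $y\in Wc$. The gradients of the affine roots vanishing at $y$ form a finite root system. As $w$ runs over the elements with $wc=y$, the set $\{D(wa_j)\}_{j\in J}$ runs once over the bases of this root system. So there is a unique element $w(y)$ with $w(y)c=y$ and $D(w(y)a_j)>0$ for all $j\in J$.

\begin{proposition}\label{Pfree}
We have $X_{w(y)u}=X_{w(y)}S_u$ for $u\in W_J$. The elements $X_{w(y)}$ \textup{(}$y\in Wc$\textup{)} form a basis of $\HH$ as a right $\HH_J^Y$-module.
\end{proposition}
\begin{proof}
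Suppose that $j\in J$ and $\ell(u\sigma_j)>\ell(u)$. Then $ua_j$ is a nonnegative combination of the $a_i$ with $i\in J$, so $D(w(y)ua_j)>0$. The first assertion now follows from \eqref{walk} by induction on $\ell(u)$. By (H1), the elements $X_{w(y)}S_uY$ then form an $R$-basis of $\HH$. This gives the second assertion.
\end{proof}

\subsection{Completion of the proof}
(1) By Proposition \ref{Pfree} and the invertibility of $S_u$, the space $X_w\otimes V$ is a copy of $V$ depending only on $y=wc$. The module $\Ind_JV$ is the direct sum of these spaces $\V_y$, and clearly $x^\lambda\V_y=\V_{y+\lambda}$.

Define $\Theta_j:=T_j-\nabla_j$. It satisfies (a) by Lemma \ref{Lcross}. So it suffices to prove $\Theta_j\V_y\subseteq\V_{s_jy}$ and \eqref{explicit} for $y=vc$ with $v\in W_0$. Put $\epsilon=\chi(v^{-1}\alpha_j)$, so that $0\leq\epsilon\alpha_j(y)\leq1$. By \eqref{Yjv},
\begin{equation}\label{step}
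T_j^\epsilon(T_v\otimes m)=T_{s_jv}\otimes Y_{j,v}m,\qquad\text{so}\qquad T_j^\epsilon\V_y=\V_{s_jy}.
\end{equation}
We compare this with \eqref{table}, using $T_j^{-1}=T_j-e_j(0)$.

Suppose that $\alpha_j(y)\notin\Z$, or $\alpha_j(y)=-1$, or $\alpha_j(y)=0$ and $\epsilon=1$. Then $\Theta_j=T_j^\epsilon$ on $\V_y$. These are exactly the cases in which \eqref{explicit} is asserted for $(0,v)$, and it follows from \eqref{step}. In the two remaining cases we have $\Theta_j=T_j^\epsilon+\Gamma_j$ on $\V_y$, which again maps $\V_y$ into $\V_{s_jy}$. This proves (1).

\smallskip
(2) By Theorem \ref{T1} and Lemma \ref{Lmono}(2), $T_v$ maps $\V_c$ bijectively onto $\V_{vc}$ for all $v\in W_0$. Let $\epsilon=\chi(v^{-1}\alpha_0)$. Apply Lemma \ref{Lmono}(1) at $vc$ if $\epsilon=1$, and at $s_\vartheta vc$ if $\epsilon=-1$. In both cases we get $T_0^\epsilon\V_{vc}=\V_{s_\vartheta vc}$. Hence $Y_{0,v}\V_c=\V_c$, and $\V_c$ is $\PP_Y$-stable by (H1).

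If $i\in J$ and $i\neq0$, then $S_i\V_c=\V_{s_ic}=\V_c$. If $0\in J$, then $\varphi(c)=1$, and
\[
S_0^{-1}\V_c=x^{\varphi^\vee}T_{s_\varphi}\V_c=\V_{\varphi^\vee+s_\varphi c}=\V_c.
\]
So $\V_c$ is an $\HH_J^Y$-module. The action map sends $x^\mu T_v\otimes\V_c$ bijectively onto $\V_{\mu+vc}$. By (1) it is an isomorphism. \qed

\section{Quasi-polynomial representations in category $\OO$}\label{S5}
From now on $R=\mathbf{F}$ is algebraically closed and $q$ is not a root of unity.

\subsection{Weights and intertwiners}
The group $W$ acts on $\mathbb{T}=\operatorname{Hom}(L,\mathbf{F}^\times)$, with $(wf)(t)=f(w^{-1}t)$. Fix $t\in\mathbb{T}$. Translations act freely, so the stabiliser $W_t$ is finite. We have $b_a+b_{-a}=k_a-k_a^{-1}$, and we put
\begin{equation}\label{na}
n_a:=1+b_ab_{-a}=\prod_{\epsilon=\pm1}\frac{(1-k_au_aY_a^\epsilon)(1+k_au_a^{-1}Y_a^\epsilon)}{k_a(1-Y_a^{2\epsilon})}.
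\end{equation}
We regard $b_a$ and $n_a$ as rational functions of $Y_a$ in lowest terms. The hyperplane $a^{-1}(0)$ is \emph{singular} if $n_a$ has a zero or a pole at $Y_a(t)$.

The singular hyperplanes form a finite $W_t$-stable set. We call the components of their complement \emph{regions}. The poles of $n_a$ are those of $b_a$, and by (H3) a pole at $Y_a(t)$ forces $\sigma_a\in W_t$.

For an alcove $A=uC_+$ put $A\cdot w:=uwC_+$ and $t_A:=u^{-1}t$. Then $t_{A\cdot w}=w^{-1}t_A$, and $t_A=t_B$ if and only if $B\in W_tA$. The face $F=uC^J$ is the face of $A$ of \emph{type} $J$, and the alcoves \emph{around} $F$ are those in $A\cdot W_J$.

For any alcove $A$ and any face $F$ of type $J$, let $\pr_F(A)$ be the alcove around $F$ which no root hyperplane through $F$ separates from $A$. A segment from a point of $F$ to a point of $A$ starts inside $\pr_F(A)$. An alcove $A\cdot w$ around $F$ equals $\pr_F(A)$ if and only if $w\in W^J$.

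Let $M$ be a module on which $\PP_Y$ acts locally finitely. Write $M(A)$ for its generalised weight space of weight $t_A$. Write $M(F)$ for the sum of the $M(A)$ over the alcoves $A$ around $F$.

\begin{lemma}\label{Lint}
Let $M$ be a $\PP_Y$-locally finite $\HH$-module, and let $A'=A\cdot\sigma_j$.
\begin{enumerate}
\item $M(A)+M(A')$ is $S_j$-stable. Hence $M(F)$ is $\HH_J^Y$-stable if $F$ has type $J$.
\item Suppose that the wall between $A$ and $A'$ is not a pole. Then $\phi:=S_j-b_{a_j}$ maps $M(A)$ to $M(A')$ and $M(A')$ to $M(A)$, and $\phi^2=n_{a_j}$ on these spaces. So $\phi$ is bijective if the wall is nonsingular, and $\phi^2$ is locally nilpotent if the wall is a zero.
\item Suppose that the weights of $M$ lie in $Wt$, and that every region contains an alcove $A$ with $M(A)=0$. Then $M=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{dual}, $S_j$ commutes with the $\sigma_j$-invariants in $\PP_Y$. These separate the $\sigma_j$-orbits in $\mathbb{T}$.

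(2) The function $b_{a_j}$ is regular at $t_A$ and $t_{A'}$, so it acts on $M(A)+M(A')$. There \eqref{dual} reads $\phi f=\sigma_j(f)\phi$. Substituting $S_j=\phi+b_{a_j}$ into the quadratic relation gives $\phi^2=n_{a_j}$.

(3) Two alcoves in the same region are joined by a gallery which crosses no singular hyperplane. Now apply (2).
\end{proof}

By \eqref{dual} we have, in terms of the Bruhat order,
\begin{equation}\label{tri}
fS_w\in S_w\,w^{-1}(f)+\sum_{u<w}S_u\PP_Y\qquad(f\in\PP_Y).
\end{equation}
So in $\Ind_JV=\bigoplus_{w\in W^J}S_w\otimes V$, the space $S_w\otimes V(B)$ has weight $t_{B\cdot w^{-1}}$ modulo lower terms. It follows that finite dimensional modules induce to modules in $\OO$ with finite dimensional generalised weight spaces. Every module in $\OO$ is a quotient of such a module, so it has the same property.

Conversely, consider a module with finite dimensional generalised weight spaces and weights in $Wt$. It has finite length by Lemma \ref{Lint}(3), so it lies in $\OO(t)$.

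\subsection{Resolutions}
We prove Theorem \ref{T3}(1), and may assume that $M\in\OO(t)$. Choose a finite $W_t$-stable set of alcoves meeting every region. Let $\Omega$ be the intersection of all closed half-spaces $\{a\geq0\}$ which contain these alcoves, with $a$ an affine root. Then $\Omega$ is convex and $W_t$-stable, and it is a finite union of closed alcoves.

For $J\subsetneq[0,r]$ let $M_J$ be the sum of the $M(F)$ over the faces $F\subseteq\Omega$ of type $J$. It is a finite dimensional $\HH_J^Y$-module. Put $M_{[0,r]}=M$, so that $\Ind_{[0,r]}M_{[0,r]}=M$. Since $\Omega$ is closed, $M_J\subseteq M_{J'}$ whenever $J\subseteq J'$. Set
\[
\mathcal{C}_d:=\bigoplus_{|J|=r-d}\Ind_JM_J\qquad(-1\leq d\leq r).
\]
The differential is the sum of the natural maps $\Ind_JM_J\to\Ind_{J\cup\{j\}}M_{J\cup\{j\}}$, with signs $(-1)^{\#\{i\notin J\,:\,i<j\}}$. By Theorem \ref{T2}, each $\mathcal{C}_d$ with $d\geq0$ is quasi-polynomial and free of finite rank over $\PP$.

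\begin{proposition}
The complex $\mathcal{C}_\bullet$ is exact.
\end{proposition}
\begin{proof}
Its homology groups are $\PP_Y$-locally finite $\HH$-modules with weights in $Wt$. By Lemma \ref{Lint}(3) it suffices to show that $\mathcal{C}_\bullet(A)$ is exact for each alcove $A\subset\Omega$.

Filter $\mathcal{C}_\bullet$ by the length of $w$ in the summands $S_w\otimes M_J$ ($w\in W^J$). By \eqref{tri}, this is an exhaustive filtration by $\PP_Y$-stable subcomplexes. Put $I(w)=\{j\mid\ell(w\sigma_j)>\ell(w)\}$, which is nonempty because $W$ is infinite. We have $w\in W^J$ if and only if $J\subseteq I(w)$. The differential lowers the length unless $J\cup\{j\}\subseteq I(w)$.

So the weight $t_A$ part of the associated graded complex is a direct sum, over $w\in W$, of the complexes
\begin{equation}\label{cube}
\bigoplus_{J\subseteq I(w)}M_J\cap M(B),\qquad B=A\cdot w,
\end{equation}
whose differentials are signed inclusions. Since $\Omega$ is $W_t$-stable, $M_J\cap M(B)$ equals $M(B)$ if the type $J$ face of $B$ lies in $\Omega$, and it is zero otherwise.

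If $B\subset\Omega$, then \eqref{cube} is $M(B)$ tensored with the augmented chain complex of a nonempty simplex, which is exact. If $B\not\subset\Omega$, then \eqref{cube} is zero. Indeed, suppose that $J\subseteq I(w)$ and that the type $J$ face $F$ of $B$ lies in $\Omega$. Then $B=\pr_F(A)$ meets a segment from $F$ to $A$, so $B\subset\Omega$ by convexity.
\end{proof}

It remains to show that the length $r$ can be needed. Take all Hecke parameters equal to $k$, where $q=k^{-2(1+\operatorname{ht}\vartheta^\vee)}$. Then $T_j\mapsto k$ and $x^{\alpha_j^\vee}\mapsto k^{-2}$ ($j\in[0,r]$) define a one-dimensional $\HH$-module. Its projective dimension over $\PP$ is $r$, whereas quasi-polynomial representations are free over $\PP$.

\subsection{Blocks whose singular hyperplanes meet}\label{central}
Suppose that the singular hyperplanes have a common point. Averaging over $W_t$ gives a common point $p$ fixed by $W_t$. After replacing $t$ by a point of $Wt$, we may assume that $p$ lies in a face $F=C^J$. Then $W_t\subseteq W_J$.

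Let $V$ be a finite dimensional $\HH_J^Y$-module with weights in $W_Jt$. The sets $wW_Jt$ ($w\in W^J$) are disjoint, so \eqref{tri} gives $(\Ind_JV)(F)=V$.

For $M\in\OO(t)$, the kernel and the cokernel of $\Ind_JM(F)\to M$ therefore have no weights $t_A$ with $A$ around $F$. Every region has $p$ in its closure, so it contains such an alcove. By Lemma \ref{Lint}(3) the map is an isomorphism. Thus $\Ind_J$ and $M\mapsto M(F)$ are inverse equivalences, and $M$ is quasi-polynomial by Theorem \ref{T2}.

\subsection{Blocks whose singular hyperplanes do not meet}
We first describe the restriction of an induced module to a parabolic subalgebra of rank one.

\begin{lemma}\label{Lmackey}
Let $V$ be an $\HH_J^Y$-module, $c\in C^J$ and $z_0\in C^{\{j\}}$. Order the double cosets $W_{\{j\}}wW_J$ by increasing $\|z_0-wc\|$, breaking ties arbitrarily. The corresponding partial sums of the spaces $S_w\otimes V$ form a filtration of $\Ind_JV$ by $\HH_{\{j\}}^Y$-submodules.

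If a double coset contains two elements $w<\sigma_jw$ of $W^J$, then its layer is $\HH_{\{j\}}^Y\otimes_{\PP_Y}V^w$. Here $V^w$ is $V$ with $f\in\PP_Y$ acting as $w^{-1}(f)$.
\end{lemma}
\begin{proof}
Let $a$ be a positive affine root with $\sigma_aw>w$. Then $a(wc)\geq0$ and $a(z_0)\geq0$. The difference $\|z_0-\sigma_awc\|^2-\|z_0-wc\|^2$ is a positive multiple of $a(wc)a(z_0)$. So the distance weakly increases along the Bruhat order. It stays the same only if $\sigma_a$ fixes $wc$ or $z_0$, in which case the double coset is unchanged. The lemma now follows from \eqref{tri} and $S_jS_w\in\mathbf{F}S_w+\mathbf{F}S_{\sigma_jw}$.
\end{proof}

Let $A'=A\cdot\sigma_j$ with $t_A\neq t_{A'}$, and let $U$ be a finite dimensional $\PP_Y$-module of generalised weight $t_A$. As in Lemma \ref{Lint}(2),
\begin{equation}\label{rankone}
\HH_{\{j\}}^Y\otimes_{\PP_Y}U=U\oplus\phi U,
\end{equation}
where the summands have weights $t_A$ and $t_{A'}$. The map $\phi:U\to\phi U$ is bijective, and $\phi:\phi U\to U$ has image $n_{a_j}U$.

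\begin{proposition}\label{Pnon}
If the singular hyperplanes have no common point, then $\OO(t)$ contains a module which is not quasi-polynomial.
\end{proposition}
\begin{proof}
\emph{Step 1: a base point.} Let $\Sigma$ be the set of affine roots $a$ with $n_a(t)=0$. The convex quadratic function $\sum_{a\in\Sigma}a^2$ on $E$ is $W_t$-invariant, so it has a minimiser $p_0$ fixed by $W_t$. This point lies on all the pole hyperplanes. By hypothesis, the $W_t$-stable set $\Psi:=\{a\in\Sigma\mid a(p_0)>0\}$ is therefore nonempty. Since $\Sigma=-\Sigma$, minimality gives
\begin{equation}\label{balance}
\sum_{a\in\Psi}a(p_0)\,Da=0.
\end{equation}
Call adjacent alcoves $(A,A')$ a \emph{$\Psi$-pair} if some $a\in\Psi$ is positive on $A$ and negative on $A'$. Then $\sigma_a$ moves $p_0$, so $t_A\neq t_{A'}$.

\smallskip
\emph{Step 2: the module.} Choose an alcove $A_0$ with $p_0$ in its closure. Let $N$ be the module induced from the character $t_{A_0}$ of $\PP_Y$. We claim that $\phi:N(A)\to N(A')$ is bijective for every $\Psi$-pair, say with root $a$ and $A'=A\cdot\sigma_j$.

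By Lemma \ref{Lmackey}, each layer of $N$ is induced from a character $t_B$, where $B=A_0\cdot w^{-1}$ and $w<\sigma_jw$. This means that the type $\{j\}$ wall of $B$ does not separate $B$ from $A_0$. If $t_B=t_{A'}$, then $B=gA'$ with $g\in W_t$. That wall then lies on $(ga)^{-1}(0)$, and $ga$ is negative on $B$ and positive on $A_0$. This is a contradiction. So every layer involving $t_A$ or $t_{A'}$ has $t_B=t_A$, and the claim follows from \eqref{rankone}.

The relations \eqref{dual} and the braid relations define $\HH$, by (H1) and (H2). They are unchanged by reversing products, so $\HH$ has an anti-involution fixing the $S_j$ and $\PP_Y$ pointwise. Use it to make the direct sum $N^\vee$ of the duals of the generalised weight spaces of $N$ into a module in $\OO(t)$. It has the following two properties.
\begin{enumerate}
\item[(i)] The map $\phi:N^\vee(A')\to N^\vee(A)$ is bijective for every $\Psi$-pair, being a transpose of the map above.
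\item[(ii)] Every nonzero submodule $M\subseteq N^\vee$ has $M(A_0)\neq0$, because $N(A_0)$ generates $N$.
\end{enumerate}

\smallskip
\emph{Step 3: a wall.} Suppose that $N^\vee$ is quasi-polynomial. By Theorem \ref{T2} it has a nonzero direct summand $M=\Ind_JV$ with $J\subsetneq[0,r]$. Splitting $V$ according to the $W_J$-orbits of its weights, we may assume that $V=V(F)$ for a face $F$ of type $J$.

By (ii) and \eqref{tri}, $V(\pr_F(gA_0))\neq0$ for some $g\in W_t$. Replace $A_0$ by $gA_0$, which has the same weight and also has $p_0$ in its closure. Put $B=\pr_F(A_0)$, so that $V(B)\neq0$.

Fix $p\in F$ and put $\xi=p_0-p$. For every sufficiently small $\zeta\in A_0-p_0$, the vector $\eta=\xi+\zeta$ satisfies
\begin{equation}\label{far}
\langle\xi,(Dg)\eta\rangle\leq\langle\xi,\eta\rangle\qquad(g\in W_t).
\end{equation}
Indeed, equality holds if $Dg$ fixes $\xi$, and otherwise the inequality is strict at $\zeta=0$. Choose such a $\zeta$ generically, so that no root in $\Phi_0$ vanishes on $\eta$ and no point of the ray $p_0+\mathbb{R}_{>0}\eta$ lies on two root hyperplanes.

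By \eqref{balance}, some $a\in\Psi$ has $Da(\eta)<0$. So $a$ vanishes at a point $z=p_0+s\eta$ with $s>0$. This point lies in the wall of a $\Psi$-pair $(A,A')$, say with $A'=A\cdot\sigma_j$. Since $gz-p=\xi+s(Dg)\eta$, formula \eqref{far} gives
\begin{equation}\label{top}
\|gz-p\|\leq\|z-p\|\qquad(g\in W_t).
\end{equation}
The point $p+\frac{1}{1+s}(z-p)=p_0+\frac{s}{1+s}\zeta$ lies both in $A_0$ and on the segment from $p$ to $z$. Since $a>0$ on $A_0$, it follows that $a(p)>0$. So no root hyperplane through $F$ contains $z$, and $\pr_F(A)=\pr_F(A')=B$. Hence $B=A\cdot w$, where $w<\sigma_jw$ both lie in $W^J$.

\smallskip
\emph{Step 4: the contradiction.} Write $A=uC_+$, $z=uz_0$ and $p=uwc$, with $z_0\in C^{\{j\}}$ and $c\in C^J$. Apply Lemma \ref{Lmackey}, placing the double coset of $w$ last among those at distance $\|z_0-wc\|=\|z-p\|$.

Suppose that some $w'\in W^J$ contributes the weight $t_A$ or $t_{A'}$ to $M$. Then $B'\cdot w'^{-1}$ equals $gA$ or $gA'$, for some $B'$ around $F$ and some $g\in W_t$. Hence $\|z_0-w'c\|=\|gz-p\|$. By \eqref{top}, these two weights do not occur above the layer of $w$.

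Therefore the $\HH_{\{j\}}^Y$-module $M(A)\oplus M(A')$ maps onto the summand \eqref{rankone} of that layer, with $U=V(B)^w\neq0$. The function $n_{a_j}$ acts nilpotently on $U$, because $n_a(t)=0$. So $\phi:M(A')\to M(A)$ is not surjective. This contradicts (i), since $M$ is a direct summand of $N^\vee$.
\end{proof}

Subsection \ref{central} and Proposition \ref{Pnon} prove Theorem \ref{T3}(2).

\subsection{Conditions on the parameters}
We now deduce Corollary \ref{C4} from Theorem \ref{T3}(2).

(1) Let $G\subset\mathbf{F}^\times$ be generated by $-1$ and the $k_j,u_j$. If $a^{-1}(0)$ is singular, then $Y_a(t)\in G$ by \eqref{na}. So $\sigma_a$ fixes the class of $t$ in $\mathbb{T}/\operatorname{Hom}(L,G)$. By hypothesis no nonzero translation fixes this class. Hence the reflections in the singular hyperplanes generate a finite group, which has a fixed point in $E$.

\smallskip
(2) Here $a\mapsto Y_a$ is multiplicative on the lattice spanned by the affine roots. The constant function $1$ maps to $q$, and $Y_{\alpha_1},\ldots,Y_{\alpha_r}$ is a basis of $L$. If $k^2=1$, there are no singular hyperplanes and the stated condition holds. So let $k^2\neq1$. The singular hyperplanes then belong to the roots in
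\[
\Sigma_0=\{a\mid Y_a(t)=1\}\qquad\text{and}\qquad\Sigma_1=\{a\mid Y_a(t)=k^2\}.
\]

Suppose that $k^{2d}=q^n$ with $1\leq d\leq h$ and $n\neq0$. Choose $t$ with $Y_{\alpha_i}(t)=k^2$ for $1\leq i\leq r$. The hyperplanes $\alpha_i^{-1}(0)$ are singular and meet only in the origin. Take $\beta=\alpha_1$ if $d=1$, and a root $\beta$ of height $d-1$ otherwise. Then $Y_{\beta-n}(t)\in\{1,k^{-2}\}$, which gives a singular hyperplane missing the origin.

Conversely, suppose that the singular hyperplanes of some $t$ have no common point. Let $\Pi_0$ be a basis of the finite root system $\Sigma_0$. Its Weyl group preserves $\Sigma_1$, and elements of $\Sigma_1$ are determined by their gradients. Let $\Pi_1\subseteq\Sigma_1$ consist of the antidominant elements, one from each orbit.

If distinct $a,b\in\Pi_1$ had $\langle Da,Db\rangle>0$, then $a-b\in\Sigma_0$ and $b=\sigma_{a-b}a$, which is impossible. So the gradients of the elements of $\Pi=\Pi_0\sqcup\Pi_1$ have pairwise nonpositive inner products. Hence $\Pi$ splits into mutually orthogonal Dynkin diagrams of finite or affine type.

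Every root in $\Sigma_0\cup\Sigma_1$ is a linear combination of $\Pi$, so $\Pi$ has no common zero. Some component is therefore affine and satisfies $\sum_am_aa=n$ for an integer $n\neq0$, where the $m_a$ are its marks. The sum of the marks is the Coxeter number of a root subsystem of $\Phi_0$, so it is at most $h$. Evaluating at $t$ gives $q^n=k^{2d}$, where $d\leq h$ is the sum of the marks of the roots in $\Pi_1$. Finally $d\geq1$, because $q$ is not a root of unity. \qed

\section{Index of symbols}
\noindent\S1: $e_j$, $d_j$, $\V_y$, $\nabla_j$, $\Gamma_j$, $\Theta_j$, $\Ind_J$, $\OO$, $\OO(t)$.

\noindent\S2: $\mathcal{H}$, $W$, $a_j$, $\sigma_a$, $C^J$, $W^J$, $\HH$, $\PP$, $Y_{j,v}$, $L$, $\PP_Y$, $S_w$, $X_w$, $Y_a$, $b_a$, $\HH_J^Y$.

\noindent\S5: $\mathbb{T}$, $W_t$, $n_a$, $A\cdot w$, $t_A$, $\pr_F$, $M(A)$, $M(F)$, $\phi$, $\Omega$, $\mathcal{C}_d$, $\Psi$.

\end{document}
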